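\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{remark*}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Picard rank of toric Fanos with large primitive collections]{A quadratic bound on the Picard rank of toric Fano varieties with large primitive collections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beheshti and Wormleighton proved that the Picard rank of a smooth toric Fano variety is bounded in terms of the codegree $k$ of any family of minimal rational curves on it. We give a short proof of this theorem, with the explicit bound $3k^2+2k+1$. The proof applies to every primitive collection, whether or not it comes from minimal curves. It consists of two double counts on the Fano polytope and uses no Mori theory.
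\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}

A basic question in the geography of toric Fano varieties is how large the Picard rank can be. When only the dimension is prescribed, the answer is due to Casagrande.

\begin{introthm}[{\cite[Thm.~1]{cas06}}] \label{thm:casa}
Every $n$-dimensional $\Q$-factorial Gorenstein toric Fano variety $X$ satisfies $\rho(X)\leq 2n$.
\end{introthm}

A recent preprint of He--Nill \cite{hn} removes the hypothesis of $\Q$-factoriality.

Much smaller bounds are expected when $X$ is smooth and is covered by minimal rational curves of high degree. Suppose that such curves form a minimal component (see \S\ref{sec:pc}) of anticanonical degree $d$. Chen--Fu--Hwang \cite{cfh} conjectured that
\begin{equation} \tag{$\ast$} \label{eqn:cfh}
\rho(X)\cdot(d-1)\leq\frac{n(n+1)}{2}.
\end{equation}
Beheshti--Wormleighton \cite{bw} recast the problem in terms of the \emph{codegree} $k=n+1-d$. Their \emph{strong conjecture} asserts that $\rho(X)\leq 2k+2$. Their \emph{weak conjecture} asks only for a bound independent of $n$, and their main theorem establishes it.

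\begin{introthm}[{\cite[\S3]{bw}}] \label{thm:bw}
For each $k\geq0$ there is a number $A_k$ such that $\rho(X)\leq A_k$ whenever $X$ is a smooth toric Fano variety, of any dimension, having a minimal component of codegree $k$.
\end{introthm}

Their proof, the only one known to us, has three stages. An induction on primitive relations bounds the number of ways to complete a cone to a primitive collection by adding one ray. A tower of primitive relations is then built in successive quotient fans. Finally, a second induction covers the positive span of $k$ arbitrary rays by boundedly many cones of bounded dimension. Both inductions rely on Reid's description of extremal classes \cite{reid}, and the constants $A_k$ are defined recursively. For finer results in codegree at most two see \cite[Prop.~3.8]{cfh}, \cite[\S4]{bw} and \cite{abc}.

\subsection{Main results}

We prove Thm.~\ref{thm:bw} in the following stronger form.

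\begin{introthm}[Thm.~\ref{thm:main}] \label{thm:intro}
If a smooth toric Fano variety $X$ of dimension $n$ has a primitive collection with $n+1-k$ elements, then
$$\rho(X)\leq 3k^2+2k+1.$$
\end{introthm}

A minimal component of codegree $k$ gives such a collection whose elements sum to zero. The vanishing of this sum plays no role in our argument.

\begin{introcor}[Cor.~\ref{cor:main}]
Thm.~\ref{thm:bw} holds with $A_k=3k^2+2k+1$, and \eqref{eqn:cfh} holds in codegree $k$ as soon as $n\geq 6k^2+3k+1$.
\end{introcor}

Say that a vertex of the Fano polytope is \emph{incompatible} with a face if no facet contains both. The proof has two steps.
\begin{enumerate}
\item Averaging over all facets shows that at most $3k$ vertices are incompatible with a face having $k$ vertices (Prop.~\ref{prop:incompatible}).
\item The vertices outside the primitive collection support a nonbounding $(k-1)$-cycle. If this cycle is as small as possible, then each of these vertices is incompatible with at least a fraction $1/(k+1)$ of its simplices (Lem.~\ref{lem:cycle}).
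\end{enumerate}
Hence there are at most $3k(k+1)$ vertices outside the collection. The proof of Thm.~\ref{thm:intro} quotes only the dictionary between toric Fano varieties and polytopes, and the homology of the complement of a sphere in a sphere.

\begin{remark*}
Several of the ideas have earlier sources. The strategy of counting vertices incompatible with small faces is that of \cite{bw}. Averaging over a linear relation among facet normals is Casagrande's method for Thm.~\ref{thm:casa}, and the case of a single vertex in (1) is also hers \cite[Thm.~2.4]{cas03}. Bounding a sequence of pivots by the gain in an integral linear function is the usual way to estimate diameters of lattice polytopes \cite{nad,ko}. The version of Lem.~\ref{lem:cycle} with real coefficients follows from a spectral gap estimate of Lew \cite{lew}. Our direct proof modulo $2$ averages over cone points, a device familiar from \cite{mw}. What appears to be new is the linear bound in (1) and its combination with the topology of a primitive collection.
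\end{remark*}

\begin{remark*}
We do not prove the strong conjecture. Nor do we recover the sharp bound $\rho(X)\leq5$ in codegree two, which is a separate theorem of \cite{bw}.
\end{remark*}

\section{Background}

\subsection{Fano polytopes}

Throughout, $X$ is a smooth toric Fano variety of dimension $n\geq1$, with lattice $N\cong\Z^n$ and fan $\Sigma$. We write $G(\Sigma)$ for the set of primitive ray generators and $\la A\ra$ for the cone generated by $A\subseteq N$. The \emph{Fano polytope} $P$ of $X$ is the convex hull of $G(\Sigma)$. The following facts are standard \cite{cls,deb}.
\begin{itemize}
\item The origin is interior to $P$, the vertex set of $P$ is $G(\Sigma)$, and $\Sigma$ consists of the cones over the proper faces of $P$.
\item The vertices of any facet of $P$ are a basis of $N$.
\item $\rho(X)=|G(\Sigma)|-n$.
\end{itemize}
We identify each proper face with its set of vertices. These sets form a simplicial complex $\Delta$ that triangulates the $(n-1)$-sphere $\partial P$.

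For a facet $F$, let $(e_F^*)_{e\in F}$ be the dual basis and put $u_F=\sum_{e\in F}e_F^*$. This integral linear form equals $1$ on $F$ and is less than $1$ on the other vertices. Therefore
\begin{equation} \tag{$\diamondsuit$} \label{eqn:levels}
u_F(v)=1\ \text{ for }v\in F,\qquad u_F(v)\leq0\ \text{ for }v\in G(\Sigma)\setminus F.
\end{equation}

Two facets are \emph{adjacent} if they share exactly $n-1$ vertices. The next lemma is known: see \cite[Rem.~5]{cas06} for (i), and compare \cite[\S2]{obr} for (ii). We include the proof.

\begin{lemma} \label{lem:facets}
\leavevmode
\begin{enumerate}
\item[(i)] $\sum_F u_F=0$, where the sum runs over all facets of $P$.
\item[(ii)] If $F$ is a facet and $x\in N\setminus\la F\ra$, then $u_{F'}(x)\geq u_F(x)+1$ for some facet $F'$ adjacent to $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given a facet $F$ and $e\in F$, let $F'=(F\setminus\{e\})\cup\{f\}$ be the other facet containing $F\setminus\{e\}$. Both facets are bases of $N$, and $e,f$ lie on opposite sides of the linear span of $F\setminus\{e\}$. Hence $e_F^*(f)=-1$. Evaluating on the bases $F'$ and $F$ respectively, we find
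$$f_{F'}^*=-e_F^*\qquad\text{and}\qquad u_{F'}=u_F-\bigl(1-u_{F'}(e)\bigr)e_F^*.$$
By the first identity the terms of $\sum_F\sum_{e\in F}e_F^*$ cancel in pairs, which gives (i). For (ii), choose $e\in F$ with $e_F^*(x)\leq-1$ and apply the second identity, in which $1-u_{F'}(e)\geq1$ by \eqref{eqn:levels}.
\end{proof}

\subsection{Primitive collections and minimal components} \label{sec:pc}

\begin{definition}[\cite{bat}]
A subset $S\subseteq G(\Sigma)$ is a \emph{primitive collection} if it is a minimal nonface of $\Delta$.
\end{definition}

In particular $|S|\geq2$. A \emph{minimal component} is an irreducible component of the normalised space of rational curves on $X$ whose members sweep out a dense subset, and whose members through a general point form a complete family. Its \emph{degree} is $d=-K_X\cdot C$ for any member $C$, and its \emph{codegree} is $n+1-d$. The following result serves only to translate the hypothesis of Thm.~\ref{thm:bw}, exactly as in \cite{bw}.

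\begin{thm}[{\cite[Prop.~3.2]{cfh}}] \label{thm:cfh}
On a smooth projective toric variety, the minimal components of degree $d$ are in bijection with the primitive collections $\{v_1,\dots,v_d\}$ satisfying $v_1+\dots+v_d=0$.
\end{thm}

\subsection{Simplicial complexes and homology}

\begin{definition}
Let $K$ be a finite simplicial complex with vertex set $W$. The set of vertices \emph{incompatible} with a face $\sigma\in K$ is
$$T_K(\sigma)=\{w\in W:\sigma\cup\{w\}\notin K\}.$$
\end{definition}

We use reduced homology with coefficients in $\F_2$. Thus a $(k-1)$-chain $c$ is a set of faces with $k$ vertices each, and $|c|$ denotes the number of these faces. For $w\in W$ and $\sigma\subseteq W$, put $w*\sigma=\sigma\cup\{w\}$ if $w\notin\sigma$ and $w*\sigma=0$ otherwise. Extending linearly, every chain $c$ of the full simplex on $W$ satisfies the cone identity
\begin{equation} \tag{$\clubsuit$} \label{eqn:cone}
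\partial(w*c)=c+w*\partial c.
\end{equation}
We also need the most elementary case of Alexander duality.

\begin{thm}[{\cite[Prop.~2B.1(b)]{hat}}] \label{thm:alexander}
Let $Y\subseteq\sph^m$ be homeomorphic to $\sph^j$, where $0\leq j<m$. Then $\widetilde H_i(\sph^m\setminus Y;\Z)$ is $\Z$ for $i=m-j-1$ and is zero otherwise. In particular $\widetilde H_{m-j-1}(\sph^m\setminus Y;\F_2)\neq0$.
\end{thm}

\section{Proof of the weak conjecture}

We first bound the number of vertices of $P$ that are incompatible with a given face.

\begin{prop} \label{prop:incompatible}
Every face $\sigma\in\Delta$ satisfies $|T_\Delta(\sigma)|\leq3|\sigma|$.
\end{prop}

\begin{proof}
Let $m$ be the number of facets of $P$. We claim that \emph{every vertex $w$ lies in at least $m/3$ facets}. Let $m_+$, $m_0$ and $m_-$ count the facets $F$ with $u_F(w)=1$, $u_F(w)=0$ and $u_F(w)\leq-1$ respectively. By \eqref{eqn:levels} these numbers sum to $m$, and $m_+$ counts the facets containing $w$. Lem.~\ref{lem:facets}(i) gives $m_-\leq m_+$. If $u_F(w)=0$ then $w\notin\la F\ra$, so Lem.~\ref{lem:facets}(ii) gives an adjacent facet $F'$ with $u_{F'}(w)\geq1$, that is, with $w\in F'$. We can recover $F$ from $F'$ as the other facet containing $F'\setminus\{w\}$. Hence $m_0\leq m_+$, and the claim follows.

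Now put $T=T_\Delta(\sigma)$ and $x=\sum_{v\in\sigma}v$. We show that every facet $F$ satisfies
\begin{equation} \tag{$\spadesuit$} \label{eqn:pivot}
|F\cap T|\leq|\sigma|-u_F(x).
\end{equation}
The right side is a nonnegative integer by \eqref{eqn:levels}, and we argue by induction on it. If $\sigma\subseteq F$ then both sides are zero. Otherwise $x\notin\la F\ra$, because $x$ lies in the relative interior of the cone $\la\sigma\ra\in\Sigma$. Choose $F'$ as in Lem.~\ref{lem:facets}(ii). Only one vertex of $F$ is missing from $F'$, so by induction
$$|F\cap T|\leq|F'\cap T|+1\leq|\sigma|-u_{F'}(x)+1\leq|\sigma|-u_F(x).$$

Finally, sum \eqref{eqn:pivot} over all facets. The claim and Lem.~\ref{lem:facets}(i) give
\[
\frac m3\,|T|\leq\sum_F|F\cap T|\leq m|\sigma|-\sum_Fu_F(x)=m|\sigma|. \qedhere
\]
\end{proof}

Equality holds when $X$ is a product of del Pezzo surfaces of degree $6$ and $\sigma$ consists of one vertex from each hexagon.

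\begin{thm} \label{thm:main}
Let $X$ be a smooth toric Fano variety of dimension $n$, and let $S$ be a primitive collection with $|S|=n+1-k$. Then $|G(\Sigma)\setminus S|\leq3k(k+1)$. Equivalently,
$$\rho(X)\leq3k^2+2k+1.$$
\end{thm}

To deduce this from Prop.~\ref{prop:incompatible} we use a lemma about arbitrary simplicial complexes.

\begin{lemma} \label{lem:cycle}
Let $k\geq1$, and let $K$ be a finite simplicial complex with vertex set $W$ such that $\widetilde H_{k-1}(K;\F_2)\neq0$. If $|T_K(\sigma)|\leq t$ for every face $\sigma$ with $k$ vertices, then $|W|\leq(k+1)t$.
\end{lemma}

\begin{proof}
Among the $(k-1)$-cycles of $K$ that are not boundaries, choose $z$ with $|z|$ minimal. For $w\in W$, let $z_w$ consist of those $\sigma\in z$ for which $w\in T_K(\sigma)$. The chain $z+z_w$ consists of the remaining faces of $z$, so $w*(z+z_w)$ is a chain of $K$. By \eqref{eqn:cone} and $\partial z=0$,
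$$z+\partial\bigl(w*(z+z_w)\bigr)=z_w+w*\partial z_w.$$
The left side is a cycle of $K$ homologous to $z$. The right side has at most $|z_w|+k|z_w|$ faces. By minimality, $|z|\leq(k+1)|z_w|$. Summing over $w$ gives
$$|W|\cdot|z|\leq(k+1)\sum_{w\in W}|z_w|=(k+1)\sum_{\sigma\in z}|T_K(\sigma)|\leq(k+1)t\,|z|,$$
and we divide by $|z|>0$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}]
Put $W=G(\Sigma)\setminus S$, so that $\rho(X)=|W|+1-k$. If $k=0$, the sets $S\setminus\{v\}$ with $v\in S$ form a family of facets closed under adjacency. They are therefore all the facets, and $W$ is empty.

Suppose that $k\geq1$, and let $K=\{\sigma\in\Delta:\sigma\subseteq W\}$. The faces of $\Delta$ contained in $S$ are the proper subsets of $S$, so they triangulate a sphere $Y\subseteq\partial P$ of dimension $n-k-1$. A point of $\partial P$ lies outside $Y$ exactly when it has a positive barycentric coordinate at some vertex in $W$. Shrinking the coordinates at $S$ to zero, and rescaling so that the sum stays $1$, is a deformation retraction of $\partial P\setminus Y$ onto the realisation of $K$. Since $\partial P$ is an $(n-1)$-sphere, Thm.~\ref{thm:alexander} shows that $\widetilde H_{k-1}(K;\F_2)\neq0$.

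If $\sigma\in K$ has $k$ vertices, then $T_K(\sigma)=T_\Delta(\sigma)\cap W$ has at most $3k$ elements by Prop.~\ref{prop:incompatible}. Lem.~\ref{lem:cycle} now gives $|W|\leq3k(k+1)$.
\end{proof}

\begin{cor} \label{cor:main}
Let $X$ be a smooth toric Fano variety of dimension $n$ having a minimal component of codegree $k$. Then $\rho(X)\leq3k^2+2k+1$. If moreover $n\geq6k^2+3k+1$, then \eqref{eqn:cfh} holds for this component.
\end{cor}

\begin{proof}
The component has degree $d=n+1-k$, so the first assertion follows from Thm.~\ref{thm:cfh} and Thm.~\ref{thm:main}. If $n\geq6k^2+3k+1$ then $2\rho(X)\leq n+k+1$, and so
\[
2\rho(X)(d-1)\leq(n+k+1)(n-k)=n(n+1)-k(k+1)\leq n(n+1). \qedhere
\]
\end{proof}

\end{document}
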